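\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[$L^q$ ABP estimates for the infinity Laplacian]{On the validity of $L^q$ Aleksandrov-Bakelman-Pucci estimates for the infinity Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the maximum of a solution of $-\Delta_\infty^Nu=f$ in a bounded domain of $\R^n$, $n\ge2$, is controlled by its boundary values and by $\|f\|_{L^q}$, $q<\infty$, if and only if $n=2$ and $q>2$. This answers a question of Charro, De Philippis, Di Castro and M\'aximo. In the plane we find the best constant, also for the normalized $p$-Laplacian, $1<p\le\infty$. For $n\ge3$ we prove that the $L^q$ estimates for the normalized $p$-Laplacian are stable as $p\to\infty$ exactly when $q$ grows at least like $\log p$.
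\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the normalized infinity Laplacian and $p$-Laplacian,
\[
\Delta_\infty^Nu=\frac{\Delta_\infty u}{|\nabla u|^2}=\frac{\langle D^2u\nabla u,\nabla u\rangle}{|\nabla u|^2},\qquad
\Delta_p^Nu=\frac1p\,\Delta u+\frac{p-2}{p}\,\Delta_\infty^Nu .
\]
We ask when the inequality $-\Delta_p^Nu\le f$ in $\Omega\subset\R^n$ implies an estimate of Aleksandrov-Bakelman-Pucci (ABP) type,
\begin{equation}\label{ABP}
\sup_\Omega u\le\sup_{\partial\Omega}u+C\,\|f^+\|_{L^q(\Omega)} .
\end{equation}

For $p<\infty$ the operator is uniformly elliptic, and \eqref{ABP} is classical for $q=n$, see \cite{CC}. The optimal range of $q$ for general uniformly elliptic operators was found in \cite{AIM} for $n=2$, and recently in \cite{CTW,HW} for $n\ge3$. The constants in these results depend on the ellipticity, which is lost as $p\to\infty$.

Charro, De Philippis, Di Castro and M\'aximo \cite{CDDM} showed that \eqref{ABP} is false for $p=\infty$ and $q=n$. In its place they proved
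\begin{equation}\label{old}
\big(\sup_\Omega u-\sup_{\partial\Omega}u^+\big)^2\le2d^2\int_{\sup_{\partial\Omega}u^+}^{\sup_\Omega u}\|f^+1_{C^+(u)}\|_{L^\infty(\{u^+=r\})}\,dr,
\end{equation}
where $d={\rm diam}(\Omega)$ and $C^+(u)$ is the upper contact set. They asked whether \eqref{ABP} holds for $p=\infty$ and some finite $q>n$. The question is recalled as unresolved in Kitano's recent work \cite{K}. We show that the answer is yes for $n=2$ and no for every $n\ge3$.

In the plane, if $|\Omega|=\pi R^2$ and $\sharp$ denotes the symmetric decreasing rearrangement, we prove for $p=\infty$ the sharp inequality
\begin{equation}\label{new}
\sup_\Omega u\le\sup_{\partial\Omega}u+\int_0^R(R-\rho)\,(f^+)^\sharp(\rho)\,d\rho .
\end{equation}
It gives \eqref{ABP} for all $q>2$. There is a sharp analogue for every $p>1$, and a pointwise comparison with the symmetrized problem for $p\ge2$. Like \eqref{old}, the result extends to all dimensions with the same constant. Estimate \eqref{old} takes the supremum of $f$ over hypersurfaces and integrates in one variable. Ours takes the supremum over planes of codimension two and integrates in two variables. Three variables are not possible.

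Indeed, for $n\ge3$ we construct smooth functions on the unit ball, vanishing on the boundary and equal to $1/2$ at the center, whose normalized infinity Laplacians are uniformly bounded and tend to zero in measure. The dimension enters for a simple reason. An oscillation $w$ in the $n-1$ directions orthogonal to the gradient changes $\Delta_\infty u$, to leading order, by $\Delta_\infty w$. In one variable $\Delta_\infty w=(w')^2w''$ has mean zero. In two or more variables its mean can have either sign.

Finally we study the dependence on $p$. With the norm of $f$ taken on the contact set, the best constant is of order $p^{(n-1)/q}$ for all $q\ge n$. Hence \eqref{new}, unlike \eqref{old}, cannot be localized to $C^+(u)$. With the norm taken on $\Omega$ and $n\ge3$, the best constant lies between multiples of $p^{\gamma/q}$ and $p^{(n-1)/q}$, where $\gamma=\gamma(n)>0$. We do not determine the exact power in this last case.

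The planar proof combines Talenti's symmetrization method \cite{T} with the Gauss-Bonnet theorem on level sets, whose use for these operators comes from \cite{CDDM}. The main additional difficulty is that level sets split into several components. Rearrangements were recently applied to $\Delta_p^N$ by Crasta and Fragal\`a \cite{CF}, who proved the Faber-Krahn inequality for $p\ge2$. The counterexample iterates localized oscillations in the spirit of convex integration \cite{AFS,MS}, with the $4/3$ scaling of Aronsson's singular solution \cite{A}.

Section \ref{s.prelim} fixes the notation. The positive result is proved in Section \ref{s.plane} and the negative one in Section \ref{s.fail}. Section \ref{s.p} treats the dependence on $p$, and Section \ref{s.ex} contains the examples that show sharpness. An approximation lemma is proved in the appendix.

\section{Notation and preliminaries}\label{s.prelim}

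Throughout, $\Omega\subset\R^n$ is open and bounded, $n\ge2$, $d={\rm diam}(\Omega)$, and $q'$ is the exponent conjugate to $q$. Balls $B_r$ are centered at the origin, and matrices carry the operator norm. We identify a radial function with its profile. We put
\[
C^+(u)=\{x\in\Omega:\ \exists\,\xi\in\R^n\ \text{with}\ u(y)\le u(x)+\langle\xi,y-x\rangle\ \text{for all }y\in\Omega\}.
\]

\begin{definition}
Let $1<p\le\infty$, $u\in\mathcal C(\overline\Omega)$ and $f\in\mathcal C(\Omega)$. We write $-\Delta_p^Nu\le f$ if $-\Delta_p^N\varphi(x)\le f(x)$ whenever $\varphi\in\mathcal C^2$ touches $u$ from above at $x\in\Omega$ and $\nabla\varphi(x)\ne0$.
\end{definition}

The usual viscosity definition, as in \cite{CDDM}, also imposes a condition when $\nabla\varphi(x)=0$. Our estimates do not need it, and our examples satisfy it. Estimates for supersolutions follow by changing signs.

We call $(u,f)$ a \emph{reduced pair} if $u$ and $f$ are nonnegative, continuous, compactly supported in $\Omega$, and $-\Delta_p^Nu\le f$ in $\R^n$. Suppose that $-\Delta_p^Nu\le f$ in $\Omega$ and $u\le0$ on $\partial\Omega$. Let $\delta>0$, and let $\zeta\in\mathcal C_c(\Omega;[0,1])$ equal $1$ on $\{u\ge\delta\}$. Then
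\begin{equation}\label{reduced}
\big((u-\delta)^+,\ \zeta f^+\big)
\end{equation}
is a reduced pair, because a test function touching $(u-\delta)^+$ from above at one of its zeros has vanishing gradient.

\begin{lemma}\label{approx}
Let $(u,f)$ be a reduced pair. There are Morse functions $u_j\in\mathcal C^\infty(\R^n)$, negative on $\partial\Omega$ and converging to $u$ uniformly on $\overline\Omega$, with the following property. The functions $f_j=(-\Delta_p^Nu_j)^+$, defined off the critical points, satisfy $\|(f_j-f)^+\|_{L^q(\Omega)}\to0$ for every $q<\infty$.
\end{lemma}

\section{The sharp ABP estimate in two variables}\label{s.plane}

Let $P$ be the orthogonal projection of $\R^n$ onto a two-dimensional plane, so that $P$ is the identity if $n=2$. Define $R$ and $F$ by
\[
\pi R^2=|P\Omega|,\qquad F(z)=\sup\{f^+(x):\ x\in\Omega,\ Px=z\}\quad(z\in P\Omega).
\]
Put $\beta=\frac{p-2}{p-1}$, with $\beta=1$ for $p=\infty$, and
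\[
\omega(t)=\int_1^t\sigma^{\beta-1}d\sigma,\qquad G_p(z)=\frac{2-\beta}{2\pi}\,\omega\Big(\frac R{|z|}\Big)\quad(z\in B_R\subset\R^2).
\]
The radial solution of $-\Delta_p^Nv=F^\sharp$ in the disc $B_R$ with zero boundary values is
\begin{equation}\label{v}
v(\rho)=(2-\beta)\int_\rho^Rt^{\beta-1}\int_0^ts^{1-\beta}F^\sharp(s)\,ds\,dt,\qquad v(0)=\int_{B_R}G_pF^\sharp\,dz .
\end{equation}

\begin{theorem}\label{t.plane}
Let $n\ge2$, $1<p\le\infty$ and $-\Delta_p^Nu\le f$ in $\Omega$. Then
\begin{equation}\label{main}
\sup_\Omega u\le\sup_{\partial\Omega}u+\int_{B_R}G_p\,F^\sharp\,dz .
\end{equation}
If moreover $n=2$, $p\ge2$ and $u\le0$ on $\partial\Omega$, then $(u^+)^\sharp\le v$ in $B_R$.
\end{theorem}

For $n=2$ and $p=\infty$, \eqref{main} is \eqref{new}.

\begin{proof}
\textsc{Step 1. Reductions.} By \eqref{reduced} we may assume that $(u,f)$ is a reduced pair. Let $U(z)=\max_{Px=z}u(x)$. If $\varphi$ touches $U$ from above at $z$, then $\varphi\circ P$ touches $u$ from above at a point of the fiber over $z$. So $(U,F)$ is a reduced pair in $P\Omega$, and we may assume $n=2$.

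The function $v$ is nondecreasing with respect to $f$. Since $G_p\in L^{3/2}$ and rearrangement is a contraction on $L^3$, the map $f\mapsto v$ is continuous from $L^3$ to $L^\infty$. By Lemma \ref{approx} it therefore suffices to treat a Morse function $u$ with $u<0$ on $\partial\Omega$, $M=\max_\Omega u>0$, and $f=(-\Delta_p^Nu)^+$, which is bounded. All level sets below are taken in $\Omega$, at positive levels. There are finitely many critical points in $\{u\ge0\}$.

The function $V=v(0)-v$ satisfies
\begin{equation}\label{V}
V(\rho)=(2-\beta)\int_0^\rho s\,\omega(\rho/s)f^\sharp(s)\,ds,\qquad
\rho V'=\beta V+(2-\beta)\int_0^\rho sf^\sharp\,ds .
\end{equation}
Let $\kappa=-{\rm div}(\nabla u/|\nabla u|)$ be the curvature of the level curves. Since $\Delta_\infty^Nu=\Delta u+\kappa|\nabla u|$, we have
\begin{equation}\label{eq}
-\Delta u\le(2-\beta)f+\beta\kappa|\nabla u| .
\end{equation}

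We shall use the following fact. Let $\Gamma_r\subset\{u=r\}$ be unions of closed regular level curves that enclose an area at least $\pi\rho(r)^2$, where $-(\pi\rho^2)'=\int_{\Gamma_r}|\nabla u|^{-1}$. The isoperimetric and Cauchy-Schwarz inequalities give $4\pi^2\rho^2\le-(\pi\rho^2)'\int_{\Gamma_r}|\nabla u|$, that is,
\begin{equation}\label{iso}
-\rho\,\frac{dr}{d\rho}\le\frac1{2\pi}\int_{\Gamma_r}|\nabla u| .
\end{equation}

\medskip
\noindent\textsc{Step 2. The flux.} In Steps 2--4 we assume $p\ge2$, so that $0\le\beta\le1$. Let $E$ be a union of components of $\{u>r\}$. Let $N_E(s)$ be the number of components of $E\cap\{u>s\}$, and put
\[
\mathcal L(E)=\int_r^MN_E(s)\,ds .
\]
For regular $s>r$, the Gauss-Bonnet theorem says that $\int_{E\cap\{u=s\}}\kappa$ is $2\pi$ times the Euler characteristic of $E\cap\{u>s\}$. It is thus at most $2\pi N_E(s)$. Integrating \eqref{eq} over $E$ and using the coarea formula, we obtain for regular $r$
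\begin{equation}\label{flux}
\frac1{2\pi}\int_{\partial E}|\nabla u|\le\beta\mathcal L(E)+\frac{2-\beta}{2\pi}\int_Ef .
\end{equation}

\medskip
\noindent\textsc{Step 3. A bound for $\mathcal L$.} For $0<m\le\rho$ let
\[
\tau(\rho,m)=m^2\big(\tfrac12+\omega(\rho/m)\big),\qquad\tau(\rho,0)=0 .
\]
Then
\begin{equation}\label{tau}
\partial_m\tau=(2-\beta)\,m\,\omega(\rho/m)\ge0,\qquad\rho\,\partial_\rho\tau=\beta\tau+\frac{2-\beta}2m^2\ge0 .
\end{equation}
The function $t\mapsto\omega(\sqrt t)$ is concave. So $\tau$ is concave and $1$-homogeneous in the variables $(\rho^2,m^2)$, and hence superadditive in them. Define
\[
\pi\rho_E^2=|E|,\quad\pi m_E(\lambda)^2=|E\cap\{f>\lambda\}|,\quad T(E)=\int_0^\infty\tau(\rho_E,m_E(\lambda))\,d\lambda .
\]
Then $T$ is monotone under inclusion and superadditive on disjoint sets. Since $m_E\le\min\{\rho_E,m_\Omega\}$, formulas \eqref{tau} and \eqref{V} give
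\begin{equation}\label{TV}
T(E)\le\int_0^{\rho_E}\partial_m\tau(\rho_E,s)f^\sharp(s)\,ds=V(\rho_E).
\end{equation}

We claim that
\begin{equation}\label{LT}
\mathcal L(E)\le T(E).
\end{equation}
As $\mathcal L$ is additive, it suffices to prove this for single components. Let $M=r_0>r_1>\dots>r_k=0$ consist of the positive critical values and $0$. Assume that \eqref{LT} holds at all levels above $r_i$, which is vacuous for $i=0$. If $E$ is a union of components at a level $r\le r_i$, then
\begin{equation}\label{ind}
\int_{r_i}^MN_E(s)\,ds=\lim_{s\downarrow r_i}\mathcal L(E\cap\{u>s\})\le T(E).
\end{equation}
In particular \eqref{LT} holds at the level $r_i$.

For $r\in(r_{i+1},r_i)$ the components of $\{u>r\}$ form finitely many smooth nested families $D_r$. Fix one, and regard $\mathcal L(D_r)$ and $T(D_r)$ as functions of $\rho=\rho_{D_r}$. We have $d\mathcal L/dr=-1$, so \eqref{iso} and \eqref{flux} yield
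\[
\rho\,\frac{d\mathcal L}{d\rho}\le\beta\mathcal L+\frac{2-\beta}{2\pi}\int_{D_r}f .
\]
The function $T$ is nondecreasing in $\rho$, and so is each $m_{D_r}(\lambda)$. By \eqref{tau} and Fatou's lemma, for a.e.\ $\rho$,
\[
\rho\,\frac{dT}{d\rho}\ge\int_0^\infty\rho\,\partial_\rho\tau(\rho,m_{D_r}(\lambda))\,d\lambda=\beta T+\frac{2-\beta}{2\pi}\int_{D_r}f .
\]
Therefore $\rho^{-\beta}(\mathcal L-T)$ is nonincreasing in $\rho$.

By \eqref{ind}, $\mathcal L(D_r)-T(D_r)\le r_i-r$. Also, $D_r$ contains a local maximum point of the smooth function $u$ with value at least $r_i$, so $\rho^2\ge c\,(r_i-r)$ for some $c>0$. It follows that $\limsup_{r\uparrow r_i}\rho^{-\beta}(\mathcal L-T)\le0$. Hence $\mathcal L\le T$ along the whole family, and \eqref{LT} follows by induction.

\medskip
\noindent\textsc{Step 4. Conclusion for $p\ge2$.} Take $E=\{u>r\}$ and $\rho(r)=\rho_E$. This function is continuous, piecewise smooth and strictly decreasing. By \eqref{iso}, \eqref{flux}, \eqref{LT}, \eqref{TV} and \eqref{V},
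\[
-\rho\,\frac{dr}{d\rho}\le\beta V(\rho)+(2-\beta)\int_0^\rho sf^\sharp\,ds=\rho V'(\rho).
\]
Integrating, $r\le V(R)-V(\rho(r))=v(\rho(r))$ for $0<r<M$. Thus $(u^+)^\sharp\le v$ and $M\le v(0)$.

\medskip
\noindent\textsc{Step 5. The case $p<2$.} Now $\beta<0$, and we need a lower bound for the total curvature. Let $O_r$ be the unbounded component of $\R^2\setminus\{u\ge r\}$. For regular $r$ put $\Gamma_r=\partial O_r$ and $\Phi(r)=\int_{\Gamma_r}|\nabla u|$, with $\Phi=0$ for $r>M$. For $r<M$, the set $\Gamma_r$ is a nonempty finite union of Jordan curves with $\nabla u$ pointing inwards, so $\int_{\Gamma_r}\kappa\ge2\pi$. Between critical values these curves move by the flow of $\nabla u/|\nabla u|^2$. There \eqref{eq} gives
\[
-\Phi'(r)=\int_{\Gamma_r}\frac{-\Delta u}{|\nabla u|}\le(2-\beta)\int_{\Gamma_r}\frac f{|\nabla u|}+2\pi\beta .
\]

Let $r_-<r_+$ be regular values close to a critical value, one on each side. Let $Y$ be the union of the components of $\{r_-<u<r_+\}$ adjacent to $\Gamma_{r_-}$. Then $Y\subset O_{r_+}$, so $\partial Y\cap\{u=r_+\}\subset\Gamma_{r_+}$. The divergence theorem gives $\Phi(r_-)\le\Phi(r_+)+\int_Y|\Delta u|$. Thus $\Phi$ has no upward jumps as $r$ decreases.

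Let $S_r$ be the union of the $\Gamma_s$ over regular $s>r$, and put $\pi\rho^2=|S_r|$. We have shown that $\Phi(r)\le(2-\beta)\int_{S_r}f+2\pi\beta(M-r)$. Since $\Gamma_r$ encloses $S_r$, \eqref{iso} shows that $t=M-r$ satisfies
\[
\rho\,\frac{dt}{d\rho}\le\beta t+(2-\beta)\int_0^\rho sf^\sharp\,ds .
\]
By \eqref{V}, $\rho^{-\beta}(t-V)$ is nonincreasing in $\rho$. It tends to $0$ as $\rho\to0$, so $t\le V(\rho)\le V(R)$. Letting $r\downarrow0$ gives $M\le v(0)$.
\end{proof}

\begin{corollary}\label{c.plane}
Let $n=2$, $1<p\le\infty$ and $1\le q<\infty$. Estimate \eqref{ABP} holds for all $\Omega$ if and only if $q>2-\frac2p$. The best constant among domains of area $\pi R^2$ is $\|G_p\|_{L^{q'}(B_R)}$. For $q>2$ it is bounded independently of $p$, and for $p=\infty$ it equals
\[
(2\pi)^{-1/q}\,\mathrm B(2-q',1+q')^{1/q'}\,R^{2-2/q},
\]
where $\mathrm B$ is Euler's Beta function.
\end{corollary}

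\begin{proof}
Apply H\"older's inequality to \eqref{main}. We have $G_p\in L^{q'}(B_R)$ exactly when $q>2-2/p$. Moreover $G_p\le R/(\pi|z|)$ for all $p$, and $G_\infty=(R-|z|)/(2\pi|z|)$. Optimality is shown in Section \ref{s.ex}.
\end{proof}

For finite $p$ this range of $q$ is contained in \cite{AIM}. What is new there is the best constant and its stability.

\section{Failure of the ABP estimate for $n\ge3$}\label{s.fail}

Let $u_0(x)=(1-|x|^2)/2$, so that $\Delta_\infty^Nu_0=-1$.

\begin{theorem}\label{t.fail}
Let $n\ge3$ and $0<\varepsilon\le1$. There are $C=C(n)$ and $\gamma=\gamma(n,\varepsilon)>0$ such that for every $\Lambda\ge\Lambda_0(n,\varepsilon)$ there is $u\in\mathcal C^\infty(\overline B_1)$ with the following properties:
\begin{enumerate}
\item $u=u_0$ near $0$ and near $\partial B_1$, and $\nabla u(x)\ne0$ for $x\neq0$;
\item $|D^2u|\le\Lambda$ and $|\Delta_\infty^Nu|\le C$;
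\item $\varepsilon\le\Delta_\infty^Nu\le3\varepsilon$ outside a set of measure at most $\Lambda^{-\gamma}$.
\end{enumerate}
\end{theorem}

\begin{proof}
The constants $C$ and those implicit in $O(\cdot)$ depend only on $n$.

\medskip
\noindent\textsc{Step 1. The profile and the scheme.} Let $w$ be a smooth nonincreasing function on $[0,\infty)$, equal to a positive constant near $0$ and to $0$ on $[1/2,\infty)$. Let $0\le\chi\in\mathcal C_c^\infty(-1,1)$ be nonzero. On the cylinder $Z=\{(Y,T)\in\R^{n-1}\times\R:\ |Y|<1,\ |T|<1\}$ put
\[
W=\chi(T)\,w(|Y|),\qquad H=\langle D_Y^2W\nabla_YW,\nabla_YW\rangle=\chi^3(w')^2w'' .
\]
Multiplying $\chi$ by a constant, we arrange that $|H|\le1$. Since $n\ge3$,
\[
\int_0^1(w')^2w''\,r^{n-2}dr=-\frac{n-2}3\int_0^1(w')^3r^{n-3}dr>0 .
\]
So the average $\mu$ of $H$ over $Z$ is positive. Put $\lambda=\mu/2$ and $c_0=\mu^2/(16\cdot3^n)$. From $e^t\le1+t+t^2$ for $|t|\le1$ we get
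\begin{equation}\label{gain}
\frac1{|Z|}\int_Ze^{-\lambda H}\le1-\frac{\mu^2}4 .
\end{equation}

Fix $\eta>0$ small, depending on $n$ and $\varepsilon$. For a large integer $N$, set
\[
\delta=\frac3{c_0N},\qquad s_j=\eta^{4(N+j)},\qquad\ell_j=\frac{s_j^3}\delta,\qquad L_j=\frac{\ell_j}{\eta s_j}.
\]
Let $A=\{1/2<|x|<1\}$ and $A_j=\{x\in A:\ {\rm dist}(x,\partial A)>6(L_1+\dots+L_j)\}$, with $A_0=A$.

Starting from $u_0$ and the constant $\Psi_0=-(1+2\varepsilon)/\delta$, we construct $u_j,\Psi_j\in\mathcal C^\infty(\overline A)$ for $1\le j\le N$, with $u_j-u_0\in\mathcal C_c^\infty(A)$. Writing $g_j=(\nabla u_j/s_j,\Psi_j)$, we shall have
\begin{gather}
|Dg_j|\le\frac1{\eta\ell_j},\qquad|Dg_j\,\nabla u_j|\le\frac{s_j}{\eta\ell_j},\label{i1}\\
|\nabla u_j-\nabla u_{j-1}|\le Cs_j,\qquad|\Psi_j-\Psi_{j-1}|\le1,\label{i2}\\
\big|\Delta_\infty^Nu_j-\Delta_\infty^Nu_{j-1}-\delta(\Psi_j-\Psi_{j-1})\big|\le C\eta\delta,\label{i3}\\
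\int_{A_j}e^{\lambda|\Psi_j|}\le(1-c_0)\int_{A_{j-1}}e^{\lambda|\Psi_{j-1}|}+C .\label{i4}
\end{gather}
For large $N$, \eqref{i1} holds for $j=0$, and \eqref{i2} ensures $1/4\le|\nabla u_j|\le2$ at every stage.

\medskip
\noindent\textsc{Step 2. Cylinders along the gradient.} Suppose that $u=u_{j-1}$ and $\Psi=\Psi_{j-1}$ have been constructed. Write $s,\ell,L$ for $s_j,\ell_j,L_j$, and put $g=(\nabla u/s,\Psi)$. Since $s=\eta^4s_{j-1}$ and $\ell=\eta^{12}\ell_{j-1}$, \eqref{i1} for $j-1$ implies
\begin{equation}\label{slow}
|Dg|\le\eta^3/\ell,\qquad|Dg\,\nabla u|\le\eta^3s/\ell .
\end{equation}
For $x\in A_j$ write $\nabla u(x)=ke$ with $k=|\nabla u(x)|$, and let
\[
Q(x)=\{x+y+te:\ y\perp e,\ |y|<\ell,\ |t|<L\}.
\]
Its dilate $3Q(x)$ about $x$ lies in $A_{j-1}$.

Let $a=\sup_{3Q(x)}|g-g(x)|$. In $3Q(x)$ we have $|ke-\nabla u|\le sa$, so \eqref{slow} gives $|Dg\,e|\le4\eta^3s(1+a)/\ell$. Integrating along $e$ and then orthogonally to it, we find $a\le12\eta^2(1+a)+3\eta^3$. Hence
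\begin{equation}\label{osc}
|\nabla u-\nabla u(x)|\le C\eta^2s,\qquad|\Psi-\Psi(x)|\le C\eta^2\qquad\text{in }3Q(x).
\end{equation}
If $Q(x)$ meets $Q(x')$, then by \eqref{osc} their directions differ by at most $C\eta^2s\le\ell/L$, and therefore $x'\in3Q(x)$. Choose a maximal disjoint family $\mathcal Q$ of cylinders $Q(x)$, $x\in A_j$. It is finite, and the dilates $3Q$, $Q\in\mathcal Q$, cover $A_j$.

\medskip
\noindent\textsc{Step 3. The perturbation.} Outside the cylinders of $\mathcal Q$ we leave $u$ and $\Psi$ unchanged. On $Q=Q(x)\in\mathcal Q$, let $\sigma=1$ if $\Psi(x)<0$ and $\sigma=-1$ otherwise, and put
\[
u_j=u+\phi,\qquad\phi=\sigma k^{2/3}s\ell\,W,\qquad\Psi_j=\Psi+\sigma H .
\]
Here and below $W$ and $H$ are evaluated at $(y/\ell,t/L)$. Then
\begin{gather*}
\nabla_y\phi=O(s),\qquad\phi_t=O(\eta s^2),\\
D_y^2\phi=O(\delta/s^2),\qquad\nabla_y\phi_t=O(\eta\delta/s),\qquad\phi_{tt}=O(\eta^2\delta),
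\end{gather*}
which gives \eqref{i2}. By \eqref{osc},
\begin{equation}\label{grad}
\nabla_yu_j=\nabla_y\phi+O(\eta s),\qquad\partial_tu_j=k+O(s).
\end{equation}

The increment $h=g_j-g=(\nabla\phi/s,\sigma H)$ satisfies $|D_yh|\le C/\ell$ and $|\partial_th|\le C/L\le Cs/\ell$. Together with \eqref{grad} and \eqref{slow}, this gives $|Dg_j|\le C/\ell$ and $|Dg_j\nabla u_j|\le Cs/\ell$. So \eqref{i1} holds if $\eta$ is small.

Next, by \eqref{grad} and $s^3=\delta\ell$,
\[
\langle D^2\phi\,\nabla u_j,\nabla u_j\rangle=\langle D_y^2\phi\,\nabla_y\phi,\nabla_y\phi\rangle+O(\eta\delta)=\sigma k^2\delta H+O(\eta\delta).
\]
By \eqref{slow}, $|D^2u|\le\eta^3\delta/s^2$ and $|D^2u\nabla u|\le\eta^3\delta/s$. Hence
\[
\langle D^2u\,\nabla u_j,\nabla u_j\rangle=\Delta_\infty u+O(\eta\delta),\qquad s\,\Delta_\infty u=O(\eta\delta).
\]
Add the two expansions and multiply by $|\nabla u_j|^{-2}=|\nabla u|^{-2}+O(s)=k^{-2}+O(s)$. We obtain $\Delta_\infty^Nu_j=\Delta_\infty^Nu+\sigma\delta H+O(\eta\delta)$, which is \eqref{i3}.

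\medskip
\noindent\textsc{Step 4. The integral inequality.} Let $Q=Q(x)\in\mathcal Q$. If $|\Psi(x)|\ge2$, then $|\Psi_j|=|\Psi|-H$ on $Q$. Otherwise $|\Psi_j|\le4$ on $Q$. In both cases, by \eqref{gain} and \eqref{osc}, for small $\eta$,
\[
\int_Qe^{\lambda|\Psi_j|}\le\Big(1-\frac{\mu^2}8\Big)\int_Qe^{\lambda|\Psi|}+e^4|Q|,\qquad
\int_{3Q}e^{\lambda|\Psi|}\le2\cdot3^n\int_Qe^{\lambda|\Psi|}.
\]
The set $S=A_j\cup\bigcup_{Q\in\mathcal Q}Q$ lies in $A_{j-1}$ and is covered by the dilates $3Q$. Therefore
\[
\int_Se^{\lambda|\Psi_j|}\le\int_Se^{\lambda|\Psi|}-\frac{\mu^2}8\sum_{Q\in\mathcal Q}\int_Qe^{\lambda|\Psi|}+C\le(1-c_0)\int_Se^{\lambda|\Psi|}+C .
\]
This proves \eqref{i4} and completes the induction.

\medskip
\noindent\textsc{Step 5. Conclusion.} Since $\lambda|\Psi_0|\le3/\delta=c_0N$, iterating \eqref{i4} gives $\int_{A_N}e^{\lambda|\Psi_N|}\le C$. Also $|A\setminus A_N|\le e^{-N}$ for large $N$. By Chebyshev's inequality,
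\[
\big|\{x\in A:\ \delta|\Psi_N|>\varepsilon/2\}\big|\le Ce^{-c\varepsilon N},\qquad c=c(n)>0 .
\]
We have $\Delta_\infty^Nu_0=2\varepsilon+\delta\Psi_0$ and $N\delta=3/c_0$. Summing \eqref{i3} and \eqref{i2}, we get
\[
|\Delta_\infty^Nu_N-2\varepsilon-\delta\Psi_N|\le C\eta\le\varepsilon/2,\qquad\delta|\Psi_N|\le C .
\]
Moreover $|D^2u_N|\le\eta^{-17N}$ by \eqref{i1}.

Extend $u_N-u_0$ by zero and define
\[
u(x)=u_0(x)+\sum_{m=0}^{N-1}4^{-m}(u_N-u_0)(2^mx).
\]
On $2^{-m}A$ this differs from $4^{-m}u_N(2^mx)$ by a constant, and this scaling preserves both $D^2$ and $\Delta_\infty^N$. Thus (1) holds, $|D^2u|\le\eta^{-17N}$ and $|\Delta_\infty^Nu|\le C$. The inequalities in (3) hold outside a set of measure at most $Ce^{-c\varepsilon N}+|B_{2^{-N}}|$. It remains to take for $N$ the largest integer with $\eta^{-17N}\le\Lambda$.
\end{proof}

\begin{corollary}\label{c.fail}
Let $n\ge3$. There are smooth viscosity solutions of $-\Delta_\infty^Nu_j=f_j$ in $B_1$, with $f_j$ smooth and uniformly bounded, such that
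\[
u_j=0\ \text{on }\partial B_1,\qquad u_j(0)=\tfrac12,\qquad\|f_j\|_{L^q(B_1)}\to0\quad\text{for every }q<\infty .
\]
In particular \eqref{ABP} fails for $p=\infty$ and every finite $q$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{t.fail} with $\varepsilon=1/j$ and $\Lambda^{-\gamma}\le1/j$. Near its only critical point $u_j$ equals $u_0$, which solves the equation with right-hand side $1$.
\end{proof}

The gradients of these functions are uniformly bounded, so $\|\Delta_\infty u_j\|_{L^q}\to0$ as well.

\section{Stability of the ABP constants in $p$}\label{s.p}

Fix $n$. Let $K_{p,q}$ be the best constant, over all $\Omega$ and all $u,f$ with $-\Delta_p^Nu\le f$, in
\[
\sup_\Omega u\le\sup_{\partial\Omega}u+K_{p,q}\,d^{2-n/q}\|f^+\|_{L^q(\Omega)} .
\]
Let $K_{p,q}^+\ge K_{p,q}$ be the best constant when $L^q(\Omega)$ is replaced by $L^q(C^+(u))$.

\begin{theorem}\label{t.p}
Let $n\ge2$, $2\le p<\infty$ and $n\le q<\infty$. With positive constants $c,C,\gamma$ depending only on $n$,
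\begin{align}
c\,p^{(n-1)/q}&\le K_{p,q}^+\le C\,p^{(n-1)/q},\label{K1}\\
c\,p^{\gamma/q}&\le K_{p,q}\le C\,p^{(n-1)/q}\qquad\text{if }n\ge3 .\label{K2}
\end{align}
Moreover $K_{\infty,q}^+=\infty$ for every $n\ge2$.
\end{theorem}

Thus, for $n\ge3$ and exponents $q(p)\ge n$, the constants $K_{p,q(p)}$ stay bounded as $p\to\infty$ if and only if $\log p=O(q(p))$.

\begin{proof}
\textsc{Step 1. The upper bound for smooth functions.} Let $u$ be smooth, $u<0$ on $\partial\Omega$, $M=\max_\Omega u>0$ and $f=(-\Delta_p^Nu)^+$. For $|\xi|<\lambda:=M/(2d)$ consider the convex function
\[
h(\xi)=\max_{x\in\overline\Omega}\big(u(x)-\langle\xi,x\rangle\big).
\]
Let $E$ be the set of all the corresponding maximizers. On $E$ we have $u>M/2$, so $E\subset\Omega$. For a.e.\ $\xi$ the function $h$ is differentiable at $\xi$ and, by Sard's theorem, $\xi$ is a regular value of $\nabla u$. For such $\xi$ the maximizer $x(\xi)=-\nabla h(\xi)$ is unique and $X=-D^2u(x(\xi))$ is positive definite. By the inverse function theorem, $D^2h(\xi)=X^{-1}$.

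Put $e=\xi/|\xi|$. At $x(\xi)$ we have $f=\frac1p{\rm tr}X+\frac{p-2}p\langle Xe,e\rangle$, so $\langle Xe,e\rangle\le2f$ and ${\rm tr}X\le pf$. The Cauchy-Schwarz and Hadamard inequalities then give
\[
\langle X^{-1}e,e\rangle\ge\frac1{2f},\qquad\det X\le2p^{n-1}f^n .
\]
The derivative of the convex function $k\mapsto h(ke)$ varies by at most $d$. Hence, for a.e.\ direction $e$,
\[
\int_0^\lambda\frac{dk}{2f(x(ke))}\le d .
\]
Let $\theta=\lambda/(4d)$. On almost every ray, $f(x(ke))>\theta$ on a set of $k\in(0,\lambda)$ of length at least $\lambda/2$. By the area formula,
\[
|B_{\lambda/2}|\le\int_{E\cap\{f>\theta\}}\det(-D^2u)\le2p^{n-1}\theta^{n-q}\int_Ef^q .
\]
Since $\lambda/2=2d\theta$ and $M=8d^2\theta$, we conclude that
\begin{equation}\label{smooth}
M\le C\,p^{(n-1)/q}d^{2-n/q}\|f\|_{L^q(E)} .
\end{equation}

\medskip
\noindent\textsc{Step 2. The general case.} Normalize $\sup_{\partial\Omega}u=0$ and let $0<\delta<\sup_\Omega u$. Apply Lemma \ref{approx} to the pair \eqref{reduced}, and let $E_j$ be the sets of Step 1 for the approximations. At any limit point of a sequence $x_j\in E_j$, the function $(u-\delta)^+$ is positive and has a supporting plane from above on $\Omega$. Such a point belongs to $C^+(u)$. By the reverse Fatou lemma,
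\[
\limsup_j\|f_j\|_{L^q(E_j)}\le\limsup_j\|\zeta f^+\|_{L^q(E_j)}\le\|f^+\|_{L^q(C^+(u))} .
\]
Passing to the limit in \eqref{smooth} and letting $\delta\to0$ proves the upper bounds.

\medskip
\noindent\textsc{Step 3. The lower bounds.} Let $n\ge3$ and let $p$ be large. Take $u$ from Theorem \ref{t.fail} with $\varepsilon=1$ and $\Lambda=p/(2n)$. Then $|\Delta u|/p\le1/2$. So $-\Delta_p^Nu\le C$ everywhere, and $-\Delta_p^Nu\le0$ outside a set of measure at most $\Lambda^{-\gamma}$. As $u(0)=1/2$, this gives $K_{p,q}\ge c\,p^{\gamma/q}$. For bounded $p$ it suffices to test with $u_0$. The lower bounds for $K^+$ follow from the second example of the next section.
\end{proof}

\section{Examples}\label{s.ex}

The first example gives equality in Theorem \ref{t.plane}. Let $n=2$ and $\Omega=B_R$, and let $f\in\mathcal C(\overline B_R)$ be nonnegative, radial and nonincreasing. The function $v$ in \eqref{v} is of class $\mathcal C^2$, with $D^2v(0)=-f(0)I$. It is a viscosity solution of $-\Delta_p^Nv=f$ with zero boundary values, and $v(0)=\int G_pf$. Since $G_p$ is itself radial and decreasing, the supremum of $\int G_pf$ over such $f$ with $\|f\|_{L^q}\le1$ is $\|G_p\|_{L^{q'}}$, finite or not. This completes the proof of Corollary \ref{c.plane}.

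\medskip

The second example has a bounded right-hand side and a small contact set. Let $n\ge2$, $b\ge2$ and $b\le p\le\infty$. For a unit vector $e$ put
\[
x_e^\perp=x-\langle x,e\rangle e,\qquad u_e(x)=1-|x|^2-b\,|x_e^\perp|^2 .
\]
Choose a finite set $\mathcal N$ of pairwise nonparallel unit vectors such that $\min_{e\in\mathcal N}|x_e^\perp|\le|x|/(8b^2)$ for all $x$. Let $u=\max_{e\in\mathcal N}u_e$ in $B_1$. Then $u(0)=1$ and $u\le0$ on $\partial B_1$.

At a point $x\ne0$ where $u=u_e$, the gradient $\nabla u_e=-2(x+bx_e^\perp)$ satisfies $2|x|\le|\nabla u_e|\le3|x|$. The component of $\nabla u_e/|\nabla u_e|$ orthogonal to $e$ has length at most $1/(4b)$. Hence $-\Delta_\infty^Nu_e\le3$ at $x$, while $-\Delta u_e\le4nb$. A test function touching $u$ from above at $x$ also touches $u_e$, so
\[
-\Delta_p^Nu\le4n+3\quad\text{in }B_1 .
\]
The usual viscosity condition holds at the origin too, because $-2$ is an eigenvalue of $D^2u_e$.

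Up to a null set, $B_1$ is the disjoint union of the open sets $S_e$ on which $u_e$ is the only maximal function. On $S_e$ the map $\nabla u$ is linear, with Jacobian of absolute value $2^n(1+b)^{n-1}$ and values in $B_3$. For a.e.\ $\xi$, the function $u-\langle\xi,\cdot\rangle$ has only one maximum point in $\overline B_1$. So the sets $\nabla u(C^+(u)\cap S_e)$ are essentially disjoint, and
\[
|C^+(u)|\le2^{-n}(1+b)^{1-n}\,|B_3| .
\]
Taking $b=p$ gives the lower bound in \eqref{K1}. Taking $p=\infty$ and $b\to\infty$ gives $K_{\infty,q}^+=\infty$.

\medskip

The last example shows that, for $p=\infty$, the plane in Theorem \ref{t.plane} cannot be replaced by a three-dimensional subspace. For $n=3$ this is Corollary \ref{c.fail}. For $n>3$ write $x=(x',x'')\in\R^3\times\R^{n-3}$. Let $u(x')$ be given by Theorem \ref{t.fail} with $\Lambda^{-\gamma}\le\varepsilon$, and put
\[
\tilde u(x)=u(x')-\varepsilon|x''|^2\qquad\text{in }\{|x'|<1,\ \varepsilon|x''|^2<\max u\}.
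\]
Then $\tilde u\le0$ on the boundary and $\tilde u(0)=1/2$. Away from the origin, $-\Delta_\infty^N\tilde u$ is a convex combination of $-\Delta_\infty^Nu(x')$ and $2\varepsilon$. It is therefore bounded above by a function of $x'$ alone, which tends to $0$ in $L^q(\{|x'|<1\})$ as $\varepsilon\to0$, for every $q<\infty$.

\appendix
\section{}

\begin{proof}[Proof of Lemma \ref{approx}]
For small $\epsilon>0$ consider the sup-convolution
\[
U(x)=\max_{y\in\R^n}\Big(u(y)-\frac{|x-y|^2}{2\epsilon}\Big).
\]
It is compactly supported in $\Omega$, satisfies $D^2U\ge-I/\epsilon$, and tends to $u$ uniformly as $\epsilon\to0$. Second order superjets of $U$ at $x$ are superjets of $u$ at a maximizing point $y$, see \cite[Lemma A.5]{CIL}. Hence, wherever $U$ is twice differentiable and $\nabla U\ne0$,
\[
-\Delta_p^NU(x)\le f_\epsilon(x):=\max\big\{f(y):\ |y-x|^2\le2\epsilon\|u\|_\infty\big\},
\]
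and $f_\epsilon\to f$ uniformly.

We use the following properties of semiconvex functions, see \cite[Chapter 6]{EG}. The function $U$ is twice differentiable a.e. Its pointwise Hessian agrees a.e.\ with the density of the absolutely continuous part of its distributional Hessian, and with the approximate differential of $\nabla U$. In particular $D^2U=0$ a.e.\ on $\{\nabla U=0\}$.

Let $U_i=U*\varrho_i+\langle a_i,x\rangle-t_i$, where the $\varrho_i$ are standard mollifiers. By Sard's theorem we can choose $a_i\to0$ so that $U_i$ is a Morse function. We then choose $t_i\to0$ with $t_i>\max_{\overline\Omega}|\langle a_i,x\rangle|$, so that $U_i<0$ on $\partial\Omega$ for large $i$. We have $U_i\to U$ uniformly on $\overline\Omega$, and $\nabla U_i\to\nabla U$, $D^2U_i\to D^2U$ a.e.

At a.e.\ point where $\nabla U\ne0$, it follows that $-\Delta_p^NU_i\to-\Delta_p^NU\le f_\epsilon$. At a.e.\ point where $\nabla U=0$, we have $|\Delta_p^NU_i|\le n|D^2U_i|\to0$. Finally, $-\Delta_p^NU_i\le n/\epsilon$ off the critical points. By dominated convergence, $(-\Delta_p^NU_i-f_\epsilon)^+\to0$ in $L^q(\Omega)$ for every $q<\infty$. A diagonal sequence with $\epsilon\to0$ has the required properties.
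\end{proof}

\end{document}
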